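\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nohead,margin=1.0in]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}

\title{The Exact Degree of Ill-Posedness of Recovering the Potential and Order in One-Dimensional Time-Fractional Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the potential and the order $\alpha\in(0,2)$ of a one-dimensional time-fractional diffusion equation can be recovered from one noisy pair of Cauchy data at an end point, when the initial data and the source are unknown as well. For potentials in a Sobolev ellipsoid of smoothness $s$ and radius $M$, and noise level $\delta\to0$, the smallest possible worst-case $L^2$ error is
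$(1+o(1))M\sqrt{2s+1}\,(\kappa(\alpha)\log\frac1\delta)^{-s}$, where $\kappa(\alpha)=\Gamma(\frac12-\frac\alpha4)/(\sqrt\pi\,\Gamma(1-\frac\alpha4))$.
This holds for the nonlinear problem without any smallness assumption. The constant does not improve if all other parameters are known and the whole Neumann-to-Dirichlet map is measured for all time. The order is recovered with error $\delta^{1-o(1)}$. We also prove that, for a step excitation, the singular values of the linearized forward map satisfy $\log \mathsf s_n\sim-\frac\pi2\sqrt{(2-\alpha)(5+2/\alpha)n}$. By both measures, subdiffusion is strictly more ill-posed than normal diffusion. This answers a question of Jin and Zhou.
\end{abstract}

\section{Introduction}
The subject of this paper is the degree of ill-posedness of the inverse potential problem for time-fractional diffusion. With $\Omega=(0,1)$ and $\alpha\in(0,2)$, let $u$ solve
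\begin{equation}\label{eqn:fde}
\left\{\begin{aligned}
\partial_t^\alpha u-\partial_x^2u+q(x)u&=f(x)&&\mbox{in }\Omega\times(0,T],\\
-\partial_xu(0,t)=g(t),\quad u(1,t)&=0&&\mbox{in }(0,T],\\
u(0)&=u_0&&\mbox{in }\Omega,\\
\partial_tu(0)&=u_1&&\mbox{in }\Omega,\mbox{ if }\alpha>1.
\end{aligned}\right.
\end{equation}
Here $\partial_t^1=\partial_t$, and for $\alpha\ne1$ we use the Djrbashian-Caputo derivative
\[
\partial_t^\alpha u(t)=\frac1{\Gamma(n-\alpha)}\int_0^t(t-s)^{n-\alpha-1}u^{(n)}(s)\,\d s,\qquad n=\lceil\alpha\rceil .
\]
Orders $\alpha<1$ model transport that is slowed down by trapping, and orders $\alpha>1$ interpolate between diffusion and waves \cite{MK,Jin}. The known flux $g$ is switched on at a time $T_1$, and $h(t)=u(0,t)$ is recorded on a window $(T_0,T)$, where $0\le T_0<T_1<T$. The task is to find $q$ and $\alpha$ from $h$ without knowing $u_0$, $u_1$ or $f$.

Jin and Zhou \cite{JZ} proved uniqueness for this problem when $\alpha<1$. Their proof uses analytic continuation twice and gives no error estimate. At the end of their section 3 they ask how the fractional derivative changes the degree of ill-conditioning, as measured by the decay of the singular values of the linearized forward map, and they point out that only numerical evidence exists. The answer is not obvious. Passing from $\alpha=1$ to $\alpha<1$ turns the backward problem from a severely into a mildly ill-posed one \cite{SY}, but for other problems the effect is different \cite{JR}. For a close variant of \eqref{eqn:fde}, the computations of Rundell and Yamamoto \cite{RY} show faster decay for smaller $\alpha$.

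We answer the question for the linearized problem and for the nonlinear problem itself. Let $\delta$ be the error of the data in $L^2(T_0,T)$, and put
\begin{equation}\label{eqn:kappa}
L=\log\frac1\delta,\qquad
\kappa(\alpha)=\frac2\pi\int_0^{\pi/2}(\sin\theta)^{-\frac\alpha2}\,\d\theta=\frac{\Gamma(\frac12-\frac\alpha4)}{\sqrt\pi\,\Gamma(1-\frac\alpha4)} .
\end{equation}
The results are as follows. They hold for every excitation that starts like a power of $t-T_1$, in the sense of assumption \ref{ass:g}.
\begin{itemize}
\item[(i)] The order is determined up to an error $\delta^{1-o(1)}$ (theorem \ref{thm:order}).
\item[(ii)] The data resolve the potential up to the spatial frequency $\kappa(\alpha)L$ (theorem \ref{thm:res}), and $\kappa(\alpha)$ cannot be increased. On a Sobolev ellipsoid of smoothness $s>0$ and radius $M$, the smallest worst-case $L^2$ error of any reconstruction is asymptotically equal to
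\begin{equation}\label{eqn:E}
\mathcal E_\alpha(\delta)=M\sqrt{2s+1}\,\big(\kappa(\alpha)L\big)^{-s}
\end{equation}
(theorems \ref{thm:upper} and \ref{thm:lower}, and corollary \ref{cor:opt}). The upper bound uses one excitation, an arbitrarily short window, and no knowledge of $\alpha,u_0,u_1,f$. The lower bound persists when these are known and all excitations are observed on $(0,\infty)$.
\item[(iii)] At every potential, the singular values of the linearized forward map decay like $e^{-(C+o(1))\sqrt n}$ with an explicit $C$ (theorem \ref{thm:svd}). For a step excitation, $C=\frac\pi2\sqrt{(2-\alpha)(5+2/\alpha)}$.
\end{itemize}
The function $\kappa$ is strictly increasing, with $\kappa(0^+)=1$, $\kappa(1)\approx1.67$ and $\kappa(2^-)=\infty$. In the limit of small noise, one more correct decimal digit in the data thus yields about $1.22$ further cosine modes of $q$ for the heat equation, $0.90$ for $\alpha=\frac12$, and $0.73$ as $\alpha\to0$.

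We now compare with earlier work. Uniqueness from lateral Cauchy data goes back to Pierce \cite{Pierce} for $\alpha=1$ and to \cite{CNYY} for $\alpha<1$; see \cite{RY,JZ} for the potential and \cite{KLLY,CJLZ} for higher dimensions. We know of no stability estimate for the problem of \cite{JZ}, and (ii) and (iii) appear to be new for the heat equation too. Kian, Soccorsi and Triki \cite{KST} proved logarithmic estimates for the linear problems of finding a source or an initial state. For the order, there is uniqueness in an unknown medium \cite{JK}, Lipschitz stability in a known one \cite{LHY}, and stability based on short-time asymptotics \cite{AY}. The closest work in method is that of Daud\'e, Kamran and Nicoleau \cite{DKN} on the inverse Steklov problem. They obtain logarithmic upper bounds from values of a Weyl function by means of a Volterra operator and M\"untz approximation. Stability of a growing number of Fourier modes of a potential is studied, for a different problem, in \cite{LTS}. General instability results rest on entropy bounds \cite{Mandache,KRS}, which give rates but not matching constants.

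Several of our tools are borrowed. The reduction to a Volterra operator is classical \cite{HL}. Continuation around the branch point of $p^\alpha$ is known from uniqueness proofs for source problems \cite{JaK,Janno}, and we make it quantitative. Our extremal function is an average of harmonic measures, in analogy with a formula of Buyarov and Rakhmanov \cite{BR}. The singular values are counted by phase-space volume, in the spirit of Widom \cite{Widom}. The new steps are the explicit solution of the extremal problem that produces $\kappa(\alpha)$, the proof that the other unknowns cost only a factor $\delta^{-o(1)}$, and the construction of extremal pairs for the nonlinear problem.

Section \ref{sec:direct} gives a representation of the data. Section \ref{sec:stab} proves the stability estimates and section \ref{sec:opt} their optimality. Section \ref{sec:svd} and the appendix treat the singular values. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, a hat for the Laplace transform in time, and $\sinc z=z^{-1}\sin z$. The positive constant $c$ may change from line to line. It depends only on the \textit{a priori} bounds, on $g,T_0,T_1,T$, and on parameters such as $s$ and $\epsilon$ that have been fixed.

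\section{The direct problem}\label{sec:direct}
In this section we express the data through the Weyl function, and the difference of two Weyl functions through a cosine transform.

\subsection{Preliminaries}
Fix $0<\alpha_0<\alpha_1<2$ and $M_0>0$. A tuple $(\alpha,q,u_0,u_1,f)$ is \emph{admissible} if $\alpha\in[\alpha_0,\alpha_1]$, the four functions are real with $L^2(\Omega)$ norms at most $M_0$, and $u_1=0$ when $\alpha\le1$. No sign condition is imposed on $q$. A tilde marks the objects belonging to a second tuple.

\begin{assumption}\label{ass:g}
We have $g=0$ on $(0,T_1)$ and $g(T_1+t)=g_1(t)$ for $0<t<T-T_1$, where, for some $\sigma_0\ge1$ and $\mu>\frac12$,
\[
e^{-\sigma_0t}g_1\in L^2(0,\infty)\quad\mbox{and}\quad c^{-1}|p|^{-\mu}\le|\hat g_1(p)|\le c|p|^{-\mu}\quad\mbox{for }\Re p>\sigma_0 .
\]
\end{assumption}
This covers $g_1=t^{\mu-1}$. With $\mu=1$ it covers every $g\in W^{1,1}(T_1,T)$ with $g(T_1^+)\ne0$: extend $g_1$ by a constant and use $p\hat g_1=g_1(0)+\widehat{g_1'}$. The step function used in the experiments of \cite{JZ} is an example.

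We shall need the inequalities of Nikol'skii, Markov and Chebyshev \cite{BE}.
\begin{lemma}\label{lem:poly}
For a bounded interval $I$ there is $c$ such that, for all polynomials $P$ of degree at most $d$, $d\geq1$, and all $t\in\mathbb R$,
\[
\|P\|_{L^\infty(I)}\le cd\|P\|_{L^2(I)},\qquad \|P'\|_{L^2(I)}\le cd^2\|P\|_{L^2(I)},\qquad
|P(t)|\le e^{cd\sqrt{{\rm dist}(t,I)}}\|P\|_{L^\infty(I)} .
\]
\end{lemma}

From now on, functions on $\Omega$ are written in the variable $y=1-x$, so that the sensor is at $y=1$. Let $e_0=1$ and $e_n=\sqrt2\cos n\pi y$. For $s>0$ and $v_n=(v,e_n)$, define
\[
\|v\|_s^2=v_0^2+\sum_{n\ge1}(n\pi)^{2s}v_n^2,\qquad \mathcal Q_s=\{q\mbox{ real}:\|q\|_s\le M\},\qquad 0<M\le M_0 .
\]
This norm is invariant under $y\mapsto1-y$, and is equivalent to the $H^s(\Omega)$ norm for $s<\frac32$. For larger $s$ it involves boundary conditions; see remark \ref{rmk:Hs} for the class without them.

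Let $\psi(y,\lambda)$ be the solution, entire in $\lambda$, of $-\psi''+(q+\lambda)\psi=0$ with $\psi(0)=0$ and $\psi'(0)=1$. Set
\[
S(\lambda)=\psi(1,\lambda),\qquad D(\lambda)=\psi'(1,\lambda),\qquad m(\lambda)=S(\lambda)/D(\lambda).
\]
We always write $\lambda=k^2$ with $\Re k\ge0$. Iterating the Volterra equation for $\psi$ gives the standard bounds
\begin{equation}\label{eqn:psi}
\Big|\psi-\frac{\sinh ky}k\Big|\le\frac{c\|q\|e^{y\Re k}}{(1+|k|)^2},\qquad
|\psi'-\cosh ky|\le\frac{c\|q\|e^{y\Re k}}{1+|k|}.
\end{equation}
In any sector $|\arg\lambda|\le\vartheta<\pi$ we have $|\cosh k|\ge c^{-1}e^{\Re k}$. Hence, for large $|\lambda|$ in such a sector and uniformly for $\|q\|\le M_0$,
\begin{equation}\label{eqn:m}
|D(\lambda)|\ge c^{-1}e^{\Re k},\qquad m(\lambda)=\lambda^{-\frac12}+O(|\lambda|^{-1}),\qquad \lambda m'(\lambda)=-\tfrac12\lambda^{-\frac12}+O(|\lambda|^{-1}).
\end{equation}
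The last relation follows from Cauchy's estimate in a slightly larger sector. Fix $\vartheta_0\in(\frac\pi2,\pi)$ with $\alpha_1\vartheta_0<\pi$. We enlarge $\sigma_0$ so that \eqref{eqn:m} applies to $\lambda=p^\alpha$ whenever $|p|\ge\sigma_0$, $|\arg p|\le\vartheta_0$ and $\alpha\in[\alpha_0,\alpha_1]$.

\subsection{Representation of the data}
The solution of \eqref{eqn:fde} is understood in the usual sense, through its Laplace transform or, equivalently, its eigenfunction expansion \cite{SY,Jin,JZ}. The following splitting is a uniform version of the one in \cite{JZ}.

\begin{proposition}\label{prop:rep}
There is $\tau_0\in(0,T_1-T_0)$ such that, for every admissible tuple, $h(t)=b(t)+w(t-T_1)$, where
\begin{itemize}
\item[{\rm(i)}] $b$ extends holomorphically to $|t-T_1|\le3\tau_0$, with $|b|\le c$ there;
\item[{\rm(ii)}] $w=0$ for $t<0$, $\hat w(p)=m(p^\alpha)\hat g_1(p)$ for $\Re p>\sigma_0$, and $\|e^{-\sigma_0t}w\|_{L^2(0,\infty)}\le c$.
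\end{itemize}
\end{proposition}
\begin{proof}
Extend $g$ by means of $g_1$, take the Laplace transform of \eqref{eqn:fde}, and integrate against $\psi(\cdot,p^\alpha)$. This gives $\hat h=\hat b+e^{-pT_1}m(p^\alpha)\hat g_1$, with
\[
\hat b(p)=\frac1{D(p^\alpha)}\int_0^1\big(p^{\alpha-1}u_0+p^{\alpha-2}u_1+p^{-1}f\big)\psi(y,p^\alpha)\,\d y .
\]
Part (ii) follows from \eqref{eqn:m} and Plancherel's theorem. In the region $|p|\ge\sigma_0$, $|\arg p|\le\vartheta_0$, the function $\hat b$ is holomorphic and $|\hat b|\le c|p|$. The inversion integral along the boundary of this region converges locally uniformly in $|\arg t|<\vartheta_0-\frac\pi2$, with bounds independent of the tuple. This proves (i).
\end{proof}

The next lemma linearizes products of solutions.

\begin{lemma}\label{lem:volterra}
For $\|q\|,\|\tilde q\|\le M_0$ there is an operator $V=V_{q,\tilde q}$ of the form $Vr(t)=\int_t^1H(y,t)r(y)\,\d y$, with a real continuous kernel, such that
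\begin{equation}\label{eqn:prod}
\int_0^1r\,\psi\tilde\psi\,\d y=\int_0^1(r+Vr)(y)\,\frac{\sinh^2ky}{k^2}\,\d y,\qquad r\in L^2(\Omega),\ \lambda\in\mathbb C .
\end{equation}
These operators form a relatively compact set of Hilbert-Schmidt operators and depend continuously on $(q,\tilde q)$. Moreover, $\|(I+V)^{-1}\|\le c$ and $\|V_{-q,q}\|\le c\|q\|^2$.
\end{lemma}
\begin{proof}
The transformation operator \cite[Chapter 1]{Marchenko} gives $k\psi(y)=\sinh ky+\int_0^yK_q(y,t)\sinh kt\,\d t$. Here $G(\xi,\eta)=K_q(\xi+\eta,\xi-\eta)$ solves
\[
G(\xi,\eta)=\frac12\int_\eta^\xi q\,\d y+\int_\eta^\xi\!\!\int_0^\eta q(\xi'+\eta')G(\xi',\eta')\,\d\eta'\d\xi',\qquad 0\le\eta\le\xi,\quad\xi+\eta\le1 .
\]
The $j$th term of the Neumann series is $j$-linear in $q$ and bounded by $\|q\|^j/j!$. So $K_q$ depends continuously on $q$ in the supremum norm, $|K_q|\le c\|q\|$, and $|K_q+K_{-q}|\le c\|q\|^2$. The equation and the Cauchy-Schwarz inequality show that the $K_q$ are uniformly H\"older continuous of exponent $\frac12$, and that $K_q(y,0)=0$.

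Extend $K_q(y,\cdot)$ to $[-y,y]$ as an odd function. Multiply the formulas for $\psi$ and $\tilde\psi$, and use $\sinh a\sinh a'=\sinh^2\frac{a+a'}2-\sinh^2\frac{a-a'}2$. This yields \eqref{eqn:prod} with
\[
H(y,t)=2(K_q+K_{\tilde q})(y,2t-y)+2\int_{2t-y}^yK_q(y,z)K_{\tilde q}(y,2t-z)\,\d z .
\]
These kernels are uniformly bounded and equicontinuous on $0\le t\le y\le1$. The assertions follow from this formula, the Arzel\`a-Ascoli theorem, and the Neumann series for Volterra operators.
\end{proof}

Let $F=S\tilde D-\tilde SD$. Integrating the derivative of the Wronskian gives
\begin{equation}\label{eqn:F}
F=D\tilde D\,(m-\tilde m)=\int_0^1(\tilde q-q)\psi\tilde\psi\,\d y .
\end{equation}
For $v\in L^2(\Omega)$ put $\Phi_v(\omega)=\int_0^1v(y)(1-\cos\omega y)\,\d y$. By \eqref{eqn:prod},
\begin{equation}\label{eqn:Phi}
\Phi_A(\omega)=\tfrac12\omega^2F(-\tfrac14\omega^2),\qquad\mbox{where } A=(I+V)(\tilde q-q).
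\end{equation}
If $\lambda=-\frac14\omega^2$, then $2\Re k=|\Im\omega|$. The sector $|\arg\lambda|\le\frac{\pi\alpha}2$, which is the range of $p^\alpha$ for $\Re p\ge0$, corresponds to those $\omega$ for which neither $\omega$ nor $-\omega$ lies in
\[
\Sigma_\alpha=\{\omega\ne0:|\arg\omega|<\phi\},\qquad \phi=\tfrac\pi4(2-\alpha).
\]
Thus the inverse problem amounts to continuing $\Phi_A$ from the sides of $\Sigma_\alpha$ to the real axis.

\section{Stability}\label{sec:stab}
We first solve the continuation problem just described. Then we remove the unknown initial data, source and order, and finally we estimate the potential.

\subsection{An extremal function}
\begin{lemma}\label{lem:W}
Let $\alpha\in(0,2)$ and $\kappa=\kappa(\alpha)$. There is a uniformly continuous function $W:\mathbb C\to[0,1]$ with $W(\bar\omega)=W(\omega)$ and the following properties.
\begin{itemize}
\item[{\rm(i)}] $W=1$ outside $\Sigma_\alpha$, $W=0$ on $[\kappa,\infty)$, and $W\ge\epsilon^{3/2}/\pi$ on $[0,(1-\epsilon)\kappa]$ for every $\epsilon\in(0,1)$.
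\item[{\rm(ii)}] $U(\omega)=|\Im\omega|-W(\omega)$ is subharmonic in $\mathbb C$ and harmonic in $\Sigma_\alpha\setminus[\kappa,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\nu=1-\frac\alpha2$, so that $\omega\mapsto\omega^{1/\nu}$ maps $\Sigma_\alpha$ onto the right half plane. Put $\mathfrak h(\omega)=\frac2\pi\Re\arccos(\omega^{1/\nu})$ in $\Sigma_\alpha$ and $\mathfrak h=1$ elsewhere. This function is continuous with values in $[0,1]$, vanishes on $[1,\infty)$, and is harmonic in $\Sigma_\alpha\setminus[1,\infty)$. Define
\[
W(\omega)=\frac1\kappa\int_0^\kappa\mathfrak h(\omega/a)\,\d a .
\]
As $|\omega|\to\infty$, both $\mathfrak h$ and $W$ differ from $\min(1,|\arg\omega|/\phi)$ by $o(1)$, so $W$ is uniformly continuous. If $0\le t\le(1-\epsilon)\kappa$ and $a\ge(1-\frac\epsilon2)\kappa$, then $(t/a)^{1/\nu}\le1-\frac\epsilon2$ and hence $\mathfrak h(t/a)\ge\frac2\pi\sqrt\epsilon$. This gives the lower bound in (i), and the rest of (i) is clear.

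In $\Sigma_\alpha$, the distribution $\Delta\mathfrak h$ is the jump of the normal derivative across the slit; there is no mass at $1$ because $\mathfrak h$ is bounded. By the Cauchy-Riemann equations, it is the measure $2\mathfrak n(t)\,\d t$ on $(1,\infty)$, where $\mathfrak n(t)=\frac2\pi\frac{\d}{\d t}{\rm arcosh}(t^{1/\nu})$. By Fubini's theorem, $\Delta W$ is, in $\Sigma_\alpha$, the measure on $(0,\infty)$ with density
\[
\frac2\kappa\int_0^{\min(\kappa,t)}\mathfrak n(t/a)\frac{\d a}a=\frac2\kappa\int_{\max(1,t/\kappa)}^\infty\mathfrak n(z)\frac{\d z}z .
\]
The substitution $z^{1/\nu}=1/\sin\theta$ gives $\int_1^\infty\mathfrak n(z)\frac{\d z}z=\frac2\pi\int_0^{\pi/2}(\sin\theta)^{\nu-1}\d\theta=\kappa$. So the density equals $2$ for $t\le\kappa$ and is smaller for $t>\kappa$. Since $\Delta|\Im\omega|$ is the measure $2\,\d t$ on $\mathbb R$, this proves (ii) inside $\Sigma_\alpha$. Finally, $U\ge|\Im\omega|-1$ everywhere, with equality outside $\Sigma_\alpha$. Hence the sub-mean value inequality also holds at all points outside $\Sigma_\alpha$.
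\end{proof}

For $\ell>0$ we write $U_\ell(\omega)=\ell U(\omega/\ell)=|\Im\omega|-\ell W(\omega/\ell)$.

\begin{corollary}\label{cor:PL}
Let $j\ge0$, and let $\Phi$ be entire with $|\Phi|\le e^{|\Im\omega|}$ in $\mathbb C$ and $|\Phi|\le e^{-\ell}|1+\omega|^je^{|\Im\omega|}$ on $\partial\Sigma_\alpha$. Then
\[
|\Phi(t)|\le(1+t)^j\exp(-\epsilon^{3/2}\ell/\pi)\qquad\mbox{for }0\le t\le(1-\epsilon)\kappa(\alpha)\ell .
\]
\end{corollary}
\begin{proof}
The function $\log|\Phi|-j\log|1+\omega|-U_\ell$ is subharmonic and at most $\ell$ in $\Sigma_\alpha\setminus[\kappa\ell,\infty)$, and it is nonpositive on the boundary. By the Phragm\'en-Lindel\"of principle it is nonpositive throughout. Now use lemma \ref{lem:W}(i).
\end{proof}

\subsection{Stability of the order}
In the rest of this section we consider two admissible tuples with
\begin{equation}\label{eqn:data}
\|h-\tilde h\|_{L^2(T_0,T)}\le\delta=e^{-L}.
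\end{equation}
The phrase ``for small $\delta$'' and the symbol $o(1)$ are uniform over all such pairs. Set
\[
\beta=\frac{3\alpha_1}{2+2\alpha_1}\in(0,1),\qquad \tau=L^{2\beta-2},\qquad\sigma=\sigma_0+L/\tau .
\]
Then $\tau\to0$, $L\sqrt\tau=L^\beta$ and $\sigma^{\alpha_1/2}\le cL^\beta$. We write $X\lesssim Y$ if $X\le e^{cL^\beta}Y$ for small $\delta$. This notation absorbs constants and powers of $L$.

The unknown term $b$ has to be continued only over the short time $\tau$, which is why it costs so little.

\begin{lemma}\label{lem:weyl}
For $\Re p\ge\sigma$ we have $|m(p^\alpha)-\tilde m(p^{\tilde\alpha})|\lesssim\delta|p|^\mu$.
\end{lemma}
\begin{proof}
Let $P$ be the Taylor polynomial of $(b-\tilde b)(T_1+t)$ of degree $\lceil L\rceil$. By proposition \ref{prop:rep}(i), the remainder is at most $c3^{-L}\le c\delta$ for $|t|\le\tau_0$. Since $h=b$ before $T_1$, we get $\|P\|_{L^2(-\tau_0,0)}\le c\delta$. Lemma \ref{lem:poly} gives $|P|\le cLe^{cL\sqrt\tau}\delta\lesssim\delta$ on $[0,\tau]$. Hence $\|w-\tilde w\|_{L^2(0,\tau)}\lesssim\delta$ by \eqref{eqn:data}. By proposition \ref{prop:rep}(ii), the part of the Laplace integral of $w-\tilde w$ over $(\tau,\infty)$ is at most $ce^{-(\sigma-\sigma_0)\tau}=c\delta$. It remains to divide by $\hat g_1(p)$.
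\end{proof}

\begin{theorem}\label{thm:order}
Let assumption \ref{ass:g} hold. If two admissible tuples satisfy \eqref{eqn:data} and $\delta$ is small, then
\[
|\alpha-\tilde\alpha|\le\delta\exp(cL^\beta).
\]
\end{theorem}
\begin{proof}
Put $\eta=\tilde\alpha/\alpha-1$ and $\Lambda=(2\sigma)^\alpha$, so that $\Lambda\to\infty$ and $\sqrt\Lambda\le cL^\beta$. By lemma \ref{lem:weyl} at $p=2\sigma$, the difference $m(\Lambda)-\tilde m(\Lambda^{1+\eta})$ is smaller than any power of $1/L$. With \eqref{eqn:m} this gives the rough bound $\eta\log\Lambda=o(1)$.

Next we bound $F$. By \eqref{eqn:m}, $|\partial_a\tilde m(p^a)|\le c|p|^{-\alpha_0/2}|\log p|\le c$ for $a\in[\alpha_0,\alpha_1]$ and $\Re p\ge\sigma$. So lemma \ref{lem:weyl}, \eqref{eqn:psi} and \eqref{eqn:F} imply
\begin{equation}\label{eqn:F1}
|F(\lambda)|\lesssim(\delta+|\eta|)\,|\lambda|^{\mu/\alpha_0}e^{2\Re k},\qquad\lambda\in\mathcal R:=\{p^\alpha:\Re p\ge\sigma\}.
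\end{equation}
The set $\mathcal R$ contains the sector $|\arg(\lambda-\Lambda)|\le\frac{\pi\alpha_0}4$. On its complement, $\Re\sqrt{\Lambda-\lambda}\ge\sin(\frac{\pi\alpha_0}8)|\Lambda-\lambda|^{1/2}$. For a large constant $c'$, the function $F(\lambda)\exp(-c'\sqrt{\Lambda-\lambda})$ is therefore bounded on the complement by \eqref{eqn:psi}, and its modulus is $\lesssim\delta+|\eta|$ on the boundary. The Phragm\'en-Lindel\"of principle gives
\begin{equation}\label{eqn:F2}
|F(\lambda)|\lesssim(\delta+|\eta|)\,e^{c\sqrt{|\lambda|}},\qquad\lambda\in\mathbb C .
\end{equation}

Now we go once around the origin. With $\lambda_\zeta=\Lambda^{1+\eta}e^{(1+\eta)\zeta}$, consider the entire function
\[
G(\zeta)=S(\Lambda e^\zeta)\tilde D(\lambda_\zeta)-\tilde S(\lambda_\zeta)D(\Lambda e^\zeta).
\]
For $|\zeta|\le7$, the points $\lambda_\zeta$ and $\Lambda e^\zeta$ are at distance at most $c|\eta|\Lambda\log\Lambda$. They lie in a disc $|\lambda|\le c\Lambda$, on which $S,D,\tilde S,\tilde D$ and their derivatives have modulus $\lesssim1$. Thus $|G(\zeta)-F(\Lambda e^\zeta)|\lesssim|\eta|$, and $|G(\zeta)|\lesssim\delta+|\eta|$ by \eqref{eqn:F2}. For $\zeta\in[0,1]$, lemma \ref{lem:weyl} at $p=2\sigma e^{\zeta/\alpha}$ gives $|G(\zeta)|\lesssim\delta$. By the two-constants theorem in $\{|\zeta|<7\}\setminus[0,1]$, there is an absolute constant $\theta_0\in(0,1)$ with
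\[
|G(2\pi i)|\lesssim\delta^{\theta_0}(\delta+|\eta|)^{1-\theta_0}.
\]
On the other hand, $G(2\pi i)=D(\Lambda)\tilde D(\lambda_*)(m(\Lambda)-\tilde m(\lambda_*))$ with $\lambda_*=\Lambda^{1+\eta}e^{2\pi i\eta}$. The numbers $m(\Lambda)$ and $\tilde m(\Lambda^{1+\eta})$ are real. Integrating the last relation in \eqref{eqn:m} along the short arc from $\Lambda^{1+\eta}$ to $\lambda_*$, we find $|\Im\tilde m(\lambda_*)|\ge|\eta|\Lambda^{-1/2}$. Hence $|\eta|\lesssim|G(2\pi i)|$. It follows that $\delta+|\eta|\lesssim\delta^{\theta_0}(\delta+|\eta|)^{1-\theta_0}$, that is, $\delta+|\eta|\lesssim\delta$.
\end{proof}

For $\alpha_1=1$ the exponent is $\beta=\frac34$. The power of $\delta$ in theorem \ref{thm:order} is optimal, because the bound on $\partial_a m(p^a)$ shows that $w$ is Lipschitz continuous in $\alpha$.

\subsection{Stability of the potential}
Let $\Pi_N$ be the orthogonal projection of $L^2(\Omega)$ onto
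\[
X_N={\rm span}\{1-\cos n\pi y:1\le n\le N\},
\]
the cosine polynomials of degree at most $N$ that vanish at $y=0$. The complement $X_N^\perp$ is the closed span of the Dirichlet kernel $\mathcal D_N=e_0+\sqrt2\sum_{n=1}^Ne_n$ and the $e_n$ with $n>N$. A function orthogonal to every $X_N$ has $v_n=\sqrt2v_0$ for all $n\ge1$, and so is zero. Hence $\Pi_N\to I$ strongly. The next theorem requires no smoothness of the potentials.

\begin{theorem}\label{thm:res}
Let assumption \ref{ass:g} hold, and let $\epsilon\in(0,1)$ and $\theta=\epsilon^{3/2}/15$. If two admissible tuples satisfy \eqref{eqn:data} and $\delta$ is small, then
\[
\|\Pi_N(q-\tilde q)\|\le\delta^{\theta}+\epsilon\|q-\tilde q\|,\qquad N=\Big\lfloor(1-\epsilon)\frac{\kappa(\alpha)L}\pi\Big\rfloor .
\]
\end{theorem}
\begin{proof}
Choose $\alpha'\in(0,\alpha)$, with $\alpha-\alpha'$ depending only on $\epsilon,\alpha_0,\alpha_1$, such that $\kappa(\alpha')\ge(1-\frac\epsilon4)\kappa(\alpha)$. On the rays $\arg\lambda=\pm\frac{\pi\alpha'}2$, the points with $|\lambda|\ge c\Lambda$ belong to $\mathcal R$. We use \eqref{eqn:F1} for these points and \eqref{eqn:F2} for the others. Since $|\eta|\lesssim\delta$, formula \eqref{eqn:Phi} gives
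\[
|\Phi_A(\omega)|\lesssim\delta\,|1+\omega|^je^{|\Im\omega|}\quad\mbox{on }\partial\Sigma_{\alpha'},\qquad j=2+2\mu/\alpha_0 .
\]
Also $|\Phi_A|\le2\|A\|e^{|\Im\omega|}\le ce^{|\Im\omega|}$ in $\mathbb C$. So corollary \ref{cor:PL} applies to $\Phi_A/c$, with $\alpha'$ in place of $\alpha$ and $\ell=(1-\frac\epsilon4)L$. As $N\pi\le(1-\frac\epsilon2)\kappa(\alpha')\ell$, we obtain
\[
|\Phi_A(n\pi)|\le cL^j\exp\big(-(\tfrac\epsilon2)^{3/2}\ell/\pi\big)\le cL^j\delta^{\epsilon^{3/2}/12},\qquad1\le n\le N .
\]
The Gram matrix of the functions $1-\cos n\pi y$ is at least $\frac12I$. Therefore $\|\Pi_NA\|^2\le2\sum_{n=1}^N|\Phi_A(n\pi)|^2$, and $\|\Pi_NA\|=o(\delta^\theta)$.

The difference $r=\tilde q-q$ satisfies $r=A-(I+V)^{-1}VA$ and $\|A\|\le c\|r\|$. Thus
\[
\|\Pi_Nr\|\le\|\Pi_NA\|+c\|VA\|\le c\|\Pi_NA\|+c\|V(I-\Pi_N)\|\,\|r\| .
\]
By lemma \ref{lem:volterra}, the $V^*$ form a relatively compact set of compact operators. Hence $\|V(I-\Pi_N)\|=\|(I-\Pi_N)V^*\|\to0$ uniformly in $q,\tilde q$, which completes the proof.
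\end{proof}

To pass to the ellipsoid $\mathcal Q_s$, we use the seminorm $|v|_N^2=\sum_{n\ge1}\min(1,n/N)^{2s}v_n^2$. The functions $\mathcal D_N$ and $e_n$, $n>N$, are orthogonal for both $\|\cdot\|$ and $|\cdot|_N$. Consequently
\begin{equation}\label{eqn:semi}
|v|_N\le\min\big(\|v\|,(N\pi)^{-s}\|v\|_s\big)\quad\mbox{for all }v,\qquad\|v\|\le a_N|v|_N\quad\mbox{for }v\in X_N^\perp,
\end{equation}
where
\[
a_N^2=\frac{\|\mathcal D_N\|^2}{|\mathcal D_N|_N^2}=\frac{2N+1}{2\sum_{n=1}^N(n/N)^{2s}}\longrightarrow2s+1 .
\]

\begin{theorem}\label{thm:upper}
Let assumption \ref{ass:g} hold, let $s>0$, and let $\mathcal E_\alpha$ be given by \eqref{eqn:E}. If two admissible tuples with $q,\tilde q\in\mathcal Q_s$ satisfy \eqref{eqn:data}, then, uniformly as $\delta\to0$,
\[
\|q-\tilde q\|\le(2+o(1))\,\mathcal E_\alpha(\delta).
\]
\end{theorem}
\begin{proof}
Let $r=\tilde q-q$, and take $\epsilon$ and $N$ as in theorem \ref{thm:res}. By \eqref{eqn:semi},
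\[
\|r\|\le\|\Pi_Nr\|+a_N|r-\Pi_Nr|_N\le2Ma_N(N\pi)^{-s}+(1+a_N)(\delta^\theta+\epsilon\|r\|).
\]
For small $\epsilon$ the last term is absorbed on the left. Divide by $\mathcal E_\alpha(\delta)$, and let first $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

\begin{remark}\label{rmk:Hs}
The bound $\|q-\tilde q\|\le cL^{-s}$ also holds on bounded subsets of $H^s(\Omega)$, with no boundary conditions. Let $\bar r$ be the $L^2$ projection of $r$ onto discontinuous piecewise polynomials of degree at most $s$ on $n$ equal cells, so that $\|r-\bar r\|\le cn^{-s}\|r\|_{H^s(\Omega)}$. By scaling, $v=\bar r\sin^2n\pi y\in H_0^1(\Omega)$ satisfies $\|v\|\le\|\bar r\|$, $\|v'\|\le cn\|\bar r\|$ and $\|\bar r\|^2\le c(\bar r,v)$. Since $v(0)=0$, we have $(v,\mathcal D_N)=-\sqrt2\sum_{j>N}v_j$, whence $\|v-\Pi_Nv\|\le cN^{-1}\|v'\|$. Writing $(\bar r,v)=(\bar r-r,v)+(\Pi_Nr,v)+(r,v-\Pi_Nv)$, we get
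\[
\|r\|\le c\big(n^{-s}\|r\|_{H^s(\Omega)}+\|\Pi_Nr\|+nN^{-1}\|r\|\big),
\]
with $c$ depending only on $s$. Now take $n=\lfloor\epsilon N\rfloor$ and apply theorem \ref{thm:res} with a small fixed $\epsilon$.
\end{remark}

\section{Optimality and reconstruction}\label{sec:opt}
In this section we show that the constant in theorem \ref{thm:upper} is attained, and deduce the error of the best reconstruction.

\subsection{Indistinguishable potentials}
Fix $\alpha$, $s$ and $\epsilon\in(0,\frac1{20})$, and put
\[
\kappa=\kappa(\alpha),\qquad y_0=1-\tfrac\epsilon2,\qquad\mathcal S=\{\omega:\omega\notin\Sigma_\alpha,\ -\omega\notin\Sigma_\alpha\}\cup\{|\omega|\le1\}.
\]
We regard $L^2(0,y_0)$ as a subspace of $L^2(\Omega)$ through extension by zero. The constants in $O(\epsilon)$ depend only on $s$. We first construct an extremal function for the linear map $v\mapsto\Phi_v$.

\begin{lemma}\label{lem:linear}
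For small $\delta$ there is a real $\rho\in L^2(0,y_0)$ with
\[
\|\rho\|_s=1,\qquad\|\rho\|=(1+O(\epsilon))\sqrt{2s+1}\,(\kappa L)^{-s},\qquad|\Phi_\rho(\omega)|\le\delta^{1+\epsilon}e^{|\Im\omega|}\quad\mbox{on }\mathcal S .
\]
\end{lemma}
\begin{proof}
Let $\ell=(1+3\epsilon)L$ and $R=\kappa\ell$. By lemma \ref{lem:W}, $U_\ell$ is subharmonic, $U_\ell(R)=0$, and the oscillation of $U_\ell$ on unit discs is uniformly $o(L)$.

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander}: if $\varphi$ is subharmonic in $\mathbb C$ and $\int|\mathsf f|^2e^{-\varphi}<\infty$, then $\bar\partial v=\mathsf f$ has a solution with $\int|v|^2e^{-\varphi}(1+|\omega-R|^2)^{-2}\le\int|\mathsf f|^2e^{-\varphi}$. Take $\varphi=(1-\epsilon)U_\ell+2\log|\omega-R|$ and $\mathsf f=\bar\partial\chi$, where $\chi$ is a translate of a fixed cutoff, supported in $|\omega-R|<1$ and equal to $1$ for $|\omega-R|<\frac12$. Then $\int|\mathsf f|^2e^{-\varphi}\le e^{o(L)}$. The solution $v$ is holomorphic near $R$, and the singularity of the weight forces $v(R)=0$. So $Y=\chi-v$ is entire and $Y(R)=1$. The mean value inequality on unit discs gives
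\[
|Y(\omega)|^2\le e^{o(L)}(1+|\omega-R|)^6e^{(1-\epsilon)U_\ell(\omega)}.
\]
With $n=\lceil\epsilon^2L\rceil$, let $B(\omega)=Y(\omega)\overline{Y(\bar\omega)}\sinc^{2n}\big(\frac{\epsilon(\omega-R)}{4n}\big)$. Since $|\sinc z|\le e^{|\Im z|}\min(1,|z|^{-1})$,
\begin{equation}\label{eqn:B}
|B(\omega)|\le e^{o(L)}\,\Upsilon(\omega)\,e^{y_0|\Im\omega|-(1-\epsilon)\ell W(\omega/\ell)},\qquad
\Upsilon(\omega)=(1+|\omega-R|)^6\min\Big(1,\frac{4n}{\epsilon|\omega-R|}\Big)^{2n}.
\end{equation}
The integral of $\Upsilon$ over any horizontal line is at most $cL^7$. We have $B\ge0$ on $\mathbb R$ and $B(R)=1$, and Cauchy's estimate gives $|B'|\le e^{o(L)}$ on $[R-1,R+1]$. Hence $\int_{\mathbb R}B\ge e^{-o(L)}$, and we may normalize $B$ to have integral $1$ without affecting \eqref{eqn:B}. Moreover,
\begin{equation}\label{eqn:tail}
\int_{|t-R|\ge9\epsilon L}(1+|t|)^{s+2}B(t)\,\d t\le e^{o(L)}4^{-n}=o(1).
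\end{equation}

Define $\Psi(\omega)=\int_0^\infty B(\omega-t)\,\d t$ and $E(\omega)=1-\Psi(\omega)-\Psi(-\omega)$. The function $E$ is even, real on $\mathbb R$, and entire of exponential type at most $y_0$. For $t\ge0$ we have $E(t)=\int_t^\infty B-\int_{-\infty}^{-t}B$. Thus $|E(t)|\le1$, and \eqref{eqn:tail} gives
\[
E(t)=1+o(1)\quad\mbox{for }0\le t\le R-9\epsilon L,\qquad|E(t)|\le t^{-s-2}\quad\mbox{for }t\ge R+9\epsilon L .
\]
By the Paley-Wiener theorem, $E(\omega)=\int_0^{y_0}\rho(y)\cos\omega y\,\d y$ for a real $\rho\in L^2(0,y_0)$. Its cosine coefficients are $E(0)$ and $\sqrt2E(j\pi)$, $j\ge1$. Since $R\ge L$, it follows that
\[
\|\rho\|^2=(1+O(\epsilon))\frac{2R}\pi,\qquad\|\rho\|_s^2=(1+O(\epsilon))\frac{2R^{2s+1}}{\pi(2s+1)},\qquad \|\rho\|_s\geq1 .
\]
Finally, $\Phi_\rho(\omega)=\Psi(\omega)+\Psi(-\omega)-2\Psi(0)$. If $\omega\in\mathcal S$ and $t\ge0$, the points $\pm\omega-t$ are within distance $1$ of $\mathbb C\setminus\Sigma_\alpha$, so $W((\pm\omega-t)/\ell)=1-o(1)$ uniformly. By \eqref{eqn:B}, $|\Phi_\rho(\omega)|\le e^{o(L)-(1-\epsilon)\ell}e^{|\Im\omega|}$. As $(1-\epsilon)(1+3\epsilon)>1+\epsilon$, the function $\rho/\|\rho\|_s$ has the required properties.
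\end{proof}

The nonlinear terms generated by $\rho$ are bounded only by a power of $1/L$, which is far larger than $\delta$. The next lemma shows that their visible part can be cancelled by a smooth correction of finite rank.

\begin{lemma}\label{lem:Q}
For small $\delta$ there is a real operator $Q$ of finite rank on $L^2(0,y_0)$ such that, for all $v$,
\[
\|Qv\|\le2\|v\|,\qquad\|Qv\|_s\le cL^{2s}\|v\|,\qquad|\Phi_{v-Qv}(\omega)|\le c\delta^2\|v\|e^{|\Im\omega|}\quad\mbox{on }\mathcal S .
\]
\end{lemma}
\begin{proof}
Let $c_1=4/(\epsilon\sin\phi)$ and $d=\lceil e^2c_1L\rceil$. Let $\mathsf P$ be the orthogonal projection of $L^2(0,y_0)$ onto the polynomials of degree at most $d$. Choose $\chi\in C_c^\infty(0,y_0)$ with $0\le\chi\le1$ and $|\chi^{(j)}|\le cd^{2j}$ for $j\le\lceil s\rceil$, and with $\chi=1$ at distance at least $c_0d^{-2}$ from the end points. If $c_0$ is a small constant, lemma \ref{lem:poly} gives $(\chi P,P)\ge\frac12\|P\|^2$ on the range of $\mathsf P$. Hence $Q=\chi(\mathsf P\chi\mathsf P)^{-1}\mathsf P$ is well defined, $\|Q\|\le2$ and $\mathsf PQ=\mathsf P$. By lemma \ref{lem:poly} and the Leibniz rule, $\|\chi P\|_j\le cd^{2j}\|P\|$ for $j=\lceil s\rceil$. Interpolation between $\|\cdot\|$ and $\|\cdot\|_j$ gives the second estimate.

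Let $z=v-Qv$ and $\omega\in\mathcal S$. If $|\omega|\ge c_1L$, then $(1-y_0)|\Im\omega|\ge2L$, and so $|\Phi_z|\le2\|z\|e^{y_0|\Im\omega|}\le2\delta^2\|z\|e^{|\Im\omega|}$. If $|\omega|\le c_1L$, we use $\mathsf Pz=0$ to subtract the Taylor polynomial of $1-\cos\omega y$. This gives
\[
|\Phi_z|\le\frac{|\omega|^{d+1}}{(d+1)!}\|z\|e^{|\Im\omega|}\le e^{-d}\|z\|e^{|\Im\omega|}\le\delta^2\|z\|e^{|\Im\omega|}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\alpha\in(0,2)$ and $s>0$. As $\delta\to0$, there are $q,\tilde q\in\mathcal Q_s$ with
\[
\|q-\tilde q\|\ge(2-o(1))\,\mathcal E_\alpha(\delta)
\]
such that the data for the order $\alpha$ and $u_0=u_1=f=0$ satisfy
\[
\|h-\tilde h\|_{L^2(0,\infty)}\le\delta\|g\|_{L^2(0,\infty)}\qquad\mbox{for all }g\in L^2(0,\infty).
\]
\end{theorem}
\begin{proof}
We look for a pair of the form $(q,\tilde q)=(-v,v)$, for which the quadratic terms cancel. Let $v_*=(1-\epsilon)M\rho$ and $a=\|v_*\|=(1+O(\epsilon))\mathcal E_\alpha(\delta)$. The operator $V_{-v,v}$ preserves $L^2(0,y_0)$. On the finite-dimensional ball $\{v\in v_*+{\rm Ran}\,Q:\|v-v_*\|\le a\}$, consider the map
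\[
v\longmapsto v_*-QV_{-v,v}\,v .
\]
By lemma \ref{lem:volterra}, it is continuous and $\|V_{-v,v}v\|\le ca^3$. For small $\delta$ it maps the ball into itself, so Brouwer's theorem gives a fixed point $v$. By lemma \ref{lem:Q},
\[
\|v-v_*\|\le ca^3,\qquad\|v-v_*\|_s\le cL^{2s}a^3\le cL^{-s}.
\]
Hence $\pm v\in\mathcal Q_s$ and $\|2v\|=(2+O(\epsilon))\mathcal E_\alpha(\delta)$ for small $\delta$.

For this pair, the function in \eqref{eqn:Phi} is $A=2(v+Vv)=2v_*+2(I-Q)Vv$. Lemmas \ref{lem:linear} and \ref{lem:Q} give $|\Phi_A|\le c\delta^{1+\epsilon}e^{|\Im\omega|}$ on $\mathcal S$. We divide by $\omega^2$, using the maximum principle when $|\omega|\le1$, and obtain
\[
|F(\lambda)|\le c\delta^{1+\epsilon}e^{2\Re k}\qquad\mbox{for }|\arg\lambda|\le\tfrac{\pi\alpha}2 .
\]
Since $\|v\|\to0$, \eqref{eqn:psi} shows that $|D|,|\tilde D|\ge c^{-1}e^{\Re k}$ in the whole of this sector. Therefore $m(p^\alpha)$ and $\tilde m(p^\alpha)$ are holomorphic and bounded for $\Re p>0$, and by \eqref{eqn:F} they differ by at most $c\delta^{1+\epsilon}\le\delta$. As $\hat h=m(p^\alpha)\hat g$, Plancherel's theorem gives the estimate of the data. Finally, let $\epsilon$ tend to $0$ slowly with $\delta$.
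\end{proof}

\begin{remark}
Theorem \ref{thm:res} fails if $\kappa(\alpha)$ is replaced by a larger number, since the proof of theorem \ref{thm:upper} would then contradict theorem \ref{thm:lower}. For $s>\frac12$, the potentials in theorem \ref{thm:lower} can be taken continuous and nonnegative, as required in \cite{JZ}. Indeed, $\|v\|_{L^\infty(\Omega)}\to0$ by interpolation. Adding this constant to $\pm v$ shifts $\lambda$ to the right, and the shift preserves the sector $|\arg\lambda|\le\frac{\pi\alpha}2$.
\end{remark}

\subsection{An optimal reconstruction}
Suppose that the true tuple is admissible, that $q\in\mathcal Q_s$, and that we are given $h^\delta$ with $\|h^\delta-h\|_{L^2(T_0,T)}\le\delta$. For a small $\epsilon>0$, define $q^\delta$ in two steps.
\begin{itemize}
\item[1.] Choose any admissible tuple with $\tilde q\in\mathcal Q_s$ and $\|\tilde h-h^\delta\|_{L^2(T_0,T)}\le\delta$.
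\item[2.] With $N=\lfloor\frac{1-\epsilon}\pi\kappa(\tilde\alpha)\log\frac1{2\delta}\rfloor$, let $q^\delta$ minimize $|v|_N$ subject to $\Pi_Nv=\Pi_N\tilde q$.
\end{itemize}
The second step is the minimal-norm interpolation familiar from optimal recovery \cite{MR}. It removes the factor $2$ in theorem \ref{thm:upper}.

\begin{corollary}\label{cor:opt}
Let assumption \ref{ass:g} hold. For small $\delta$, uniformly over the true tuple and the noise,
\[
\|q^\delta-q\|\le(1+O(\epsilon))\,\mathcal E_\alpha(\delta).
\]
Conversely, every map from the noisy data to $L^2(\Omega)$ has worst-case error at least $(1-o(1))\mathcal E_\alpha(\delta)$ on $\mathcal Q_s$, even if $\alpha$ is given and $u_0=u_1=f=0$.
\end{corollary}
\begin{proof}
By \eqref{eqn:semi}, $|\cdot|_N$ is an equivalent Hilbert norm on $X_N^\perp$. Let $Z$ be the $|\cdot|_N$-orthogonal projection onto $X_N^\perp$. Then $q^\delta=(I-Z)\tilde q$, $\|Zv\|\le a_N|v|_N$, and $I-Z=(I-Z)\Pi_N$. From $q-q^\delta=Zq+(I-Z)(q-\tilde q)$ we get
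\[
\|q-q^\delta\|\le Ma_N(N\pi)^{-s}+(1+a_N)\|\Pi_N(q-\tilde q)\| .
\]
Apply theorems \ref{thm:res} and \ref{thm:upper} with $2\delta$ in place of $\delta$ and the two tuples interchanged. Since $\kappa(\tilde\alpha)=\kappa(\alpha)+o(1)$ by theorem \ref{thm:order}, the upper bound follows. For the converse, apply theorem \ref{thm:lower} with $\delta/\|g\|_{L^2(0,T)}$ in place of $\delta$. The same data are then compatible with both potentials, and any reconstruction misses one of them by at least half their distance.
\end{proof}

\section{Singular values of the linearized forward map}\label{sec:svd}
We turn to the question in the form in which it was asked in \cite{JZ}. Fix $\alpha$, let $u_0=u_1=f=0$, and define $\mathcal F(q)=w|_{(0,T-T_1)}$. By \eqref{eqn:F}, the derivative $\mathcal F'(q)r$ is the restriction to $(0,T-T_1)$ of the function with Laplace transform
\begin{equation}\label{eqn:deriv}
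-\hat g_1(p)\,D(p^\alpha)^{-2}\int_0^1r(y)\psi(y,p^\alpha)^2\,\d y .
\end{equation}
For a compact operator $\mathsf B$, let $\mathcal N(L;\mathsf B)$ be the number of its singular values larger than $e^{-L}$. We write $\mathsf a(-i\partial)$ for the Fourier multiplier with symbol $\mathsf a$. The following counting result is proved in the appendix.

\begin{lemma}\label{lem:count}
Let $\gamma,\phi>0$ and $z_0\in\mathbb R$. Let $\mathsf a$ be bounded on $\mathbb R$, and holomorphic and zero-free for $\Re\xi\ne0$. Assume that $\log|\mathsf a(\xi)|=-(\phi+o(1))|\Re\xi|$ as $|\Re\xi|\to\infty$, uniformly in each horizontal strip. Then the operator $\mathsf B=1_{z>z_0}\,e^{-\gamma z}\,\mathsf a(-i\partial)\,1_{z>0}$ on $L^2(\mathbb R)$ satisfies
\[
\lim_{L\to\infty}L^{-2}\mathcal N(L;\mathsf B)=(2\pi\gamma\phi)^{-1}.
\]
\end{lemma}

\begin{theorem}\label{thm:svd}
Let assumption \ref{ass:g} hold, let $\alpha\in(0,2)$, and let $q\in L^2(\Omega)$ be real. The singular values $\mathsf s_1\ge\mathsf s_2\ge\dots$ of $\mathcal F'(q):L^2(\Omega)\to L^2(0,T-T_1)$ satisfy
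\[
\lim_{n\to\infty}\frac{-\log\mathsf s_n}{\sqrt n}=\frac\pi2\sqrt{(2-\alpha)\Big(5+\frac{4\mu-2}\alpha\Big)} .
\]
The limit is independent of $q$ and $T$, and strictly decreasing in $\alpha$.
\end{theorem}
\begin{proof}
The limit of $L^{-2}\mathcal N(L;\cdot)$ is unchanged by composition with isomorphisms. By Ky Fan's inequality $\mathcal N(L-\log2;\mathsf B+\mathsf B')\le\mathcal N(L;\mathsf B)+\mathcal N(L;\mathsf B')$, it is also unchanged by adding an operator with $\mathcal N=O(L)$.

Let $k=p^{\alpha/2}$, and let $v(x)=((I+V_{q,q})r)(1-x)$. The map $r\mapsto v$ is an isomorphism. By \eqref{eqn:prod}, the expression \eqref{eqn:deriv} equals
\[
-\frac{p^\mu\hat g_1(p)e^{2k}}{4D(k^2)^2}\cdot p^{-\mu-\alpha}\int_0^1v(x)\big(e^{-2kx}-2e^{-2k}+e^{-2k(2-x)}\big)\,\d x .
\]
The first factor and its reciprocal are bounded and holomorphic for $\Re p>\sigma_0$. They define mutually inverse bounded causal operators on $e^{\sigma_0t}L^2(0,\infty)$, and hence on $L^2(0,T-T_1)$. So this factor may be dropped. The term $2e^{-2k}$ gives an operator of rank one. The map $x\mapsto p^{-\mu-\alpha}e^{-2k(2-x)}$ is holomorphic near $[0,1]$ with values in the Hardy space of $\Re p>\sigma_0$, because $|\arg k|\le\frac{\pi\alpha}4<\frac\pi2$. Polynomials in $x$ approximate it at a geometric rate, so the corresponding operator has $\mathcal N=O(L)$.

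The remaining operator has the kernel $t^{\mu+\alpha-1}\mathsf W(2xt^{-\alpha/2})$, where $\mathsf W$ is the Wright function
\[
\mathsf W(\zeta)=\frac1{2\pi i}\int_{\mathcal C}e^{p-\zeta p^{\alpha/2}}p^{-\mu-\alpha}\,\d p,\qquad\mathcal C=\partial\{|p|\ge1,\ |\arg p|\le\vartheta_0\}.
\]
On $\mathcal C$ we have $\Re p^{\alpha/2}\ge c^{-1}$, so $|\mathsf W(\zeta)|\le ce^{-\zeta/c}$ for $\zeta\geq0$. Make the unitary changes of variables induced by $x=e^{-z}$ in the domain and by $t^{\alpha/2}=2e^{-z}$ in the range. The operator becomes a constant multiple of $1_{z>z_0}\,e^{-\gamma z}\,\mathsf k*(1_{z>0}\,\cdot)$, where $z_0$ corresponds to $t=T-T_1$ and
\[
\mathsf k(z)=e^{z/2}\mathsf W(e^z),\qquad\gamma=\frac2\alpha\Big(\mu+\alpha-\frac12\Big)+\frac12=\frac52+\frac{2\mu-1}\alpha .
\]
By Fubini's theorem and Hankel's formula for $1/\Gamma$, the symbol of this convolution is
\[
\mathsf a(\xi)=\int_0^\infty\zeta^{-\frac12-i\xi}\,\mathsf W(\zeta)\,\d\zeta=\frac{\Gamma(\frac12-i\xi)}{\Gamma(\mu+\frac{5\alpha}4-\frac{i\alpha\xi}2)} .
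\]
Its zeros and poles lie on the imaginary axis, away from $0$. By Stirling's formula, it satisfies the hypotheses of lemma \ref{lem:count} with $\phi=\frac\pi4(2-\alpha)$. Thus $\mathcal N(L;\mathcal F'(q))\sim L^2/(2\pi\gamma\phi)$, which is equivalent to $-\log\mathsf s_n\sim\sqrt{2\pi\gamma\phi n}$.
\end{proof}

\begin{remark}
The number of singular values above the noise level is of order $L^2$, whereas the number of resolved cosine modes is only of order $L$. The test functions in the appendix account for the difference: they are concentrated at distances $x\approx e^{-j}$ from the sensor, with $j$ of order $L$. So the singular values alone overstate what the data reveal about $q$ on the whole interval.
\end{remark}

\section{Concluding remarks}
For the inverse potential problem with data at one end point, we have found the leading asymptotics of the optimal reconstruction error and of the logarithms of the singular values. The type of ill-posedness is the same for all $\alpha\in(0,2)$. The order enters the resolution through the opening of the sector in which the data determine the Weyl function, and a smaller order is always worse. Unknown initial data, source and order have no effect on the reconstruction error at leading order.

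The results have several limits. They are asymptotic, and the noise level below which they apply depends on the \textit{a priori} bounds and on the observation window. We have taken a unit diffusion coefficient, whereas the uniqueness theorem of \cite{JZ} allows a known variable one, and we have excluded excitations that vanish to infinite order at $T_1$. The first step of the reconstruction is a nonconvex feasibility problem, for which we give no efficient algorithm. Finally, lemma \ref{lem:volterra} is one-dimensional, so higher dimensions will need a different approach.

\appendix
\section{The proof of lemma \ref{lem:count}}
Fix a small $\epsilon>0$. All norms below are those of $L^2(\mathbb R)$ or $\ell^2$.

\medskip\noindent\emph{Upper bound.}
Divide $(z_0,L/\gamma)$ into a fixed number $J$ of equal intervals $I_j$ with left end points $z_j$, $0\le j<J$, and put $\xi_j=(L-\gamma z_j)/(\phi-\epsilon)$. Let $\mathsf P_j$ be the Fourier projection onto $[-\xi_j,\xi_j]$. Since $|\mathsf a(\xi)|\le ce^{-(\phi-\epsilon)|\xi|}$ on $\mathbb R$,
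\[
\Big\|\mathsf B-\sum_je^{-\gamma z}1_{I_j}\mathsf P_j\,\mathsf a(-i\partial)1_{z>0}\Big\|\le ce^{-L}.
\]
Let $v=\mathsf P_jv$, $n=\lceil L\rceil$, $\xi_*=\xi_j+\epsilon n$ and $t_l=l\pi/\xi_*$. The sampling theorem, applied to $t\mapsto v(t)\sinc^n(\epsilon(z-t))$ and evaluated at $t=z$, gives
\[
v(z)=\sum_{l\in\mathbb Z}v(t_l)\sinc^n(\epsilon(z-t_l))\sinc(\xi_*(z-t_l)).
\]
Here $\sum_l|v(t_l)|^2=\frac{\xi_*}\pi\|v\|^2$ and $\sum_l\sinc^2(\xi_*(z-t_l))=1$. For $z\in I_j$, the nodes at distance more than $e^2/\epsilon$ from $I_j$ therefore contribute at most $e^{-2n}\xi_*^{1/2}\|v\|$. So, for large $L$, the operator $1_{I_j}\mathsf P_j$ is within $e^{-L}$ of one of rank at most $|I_j|\xi_*/\pi+O(L)$. Summing over $j$, we obtain
\[
\limsup_{L\to\infty}\frac{\mathcal N(L;\mathsf B)}{L^2}\le\frac1{\pi\gamma J}\sum_{j=0}^{J-1}\Big(\frac{1-j/J}{\phi-\epsilon}+\epsilon\Big).
\]
The right side tends to $(2\pi\gamma\phi)^{-1}$ as $J\to\infty$ and $\epsilon\to0$.

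\medskip\noindent\emph{Lower bound.}
Let $\chi$ be the convolution of $1_{[0,1]}$ with a Gaussian so narrow that $\|\chi-1_{[0,1]}\|\le\epsilon$. The Fourier transform $\mathsf g$ of $e^{\gamma z}\chi(z)$ is entire, and $|\mathsf g(\xi)|\le ce^{-(\Re\xi)^2/c}$ for $|\Im\xi|\le2/\epsilon$. For large $L$, the set
\[
\mathcal J=\{(j,\eta)\in\mathbb Z\times2\pi\mathbb Z:\ j\ge\epsilon L,\ |\eta|\ge2\epsilon L,\ \gamma j+\phi|\eta|\le(1-2\phi\epsilon)L\}
\]
has $(1-O(\epsilon))L^2/(2\pi\gamma\phi)$ elements, with a constant depending only on $\gamma$ and $\phi$. For $(j,\eta)\in\mathcal J$ put
\[
v_{j,\eta}(z)=\frac1{2\pi}\int_{\eta-\epsilon L}^{\eta+\epsilon L}\frac{e^{\gamma j}}{\mathsf a(\xi)}\,\mathsf g(\xi-\eta)\,e^{i\xi(z-j)}\,\d\xi .
\]
On the rectangle $|\Re\xi-\eta|\le\epsilon L$, $-2/\epsilon\le\Im\xi\le0$, the function $e^{\gamma j}/\mathsf a$ is holomorphic and bounded by $e^{(1-\phi\epsilon/2)L}$. By Plancherel's theorem, uniformly on $\mathcal J$,
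\[
\|v_{j,\eta}\|\le ce^{(1-\phi\epsilon/2)L},\qquad
\big\|\mathsf a(-i\partial)v_{j,\eta}-e^{\gamma z}\chi(z-j)e^{i\eta z}\big\|\le ce^{L-L^2/c}=o(1).
\]
For $z<0$ we move the path of integration to the other three sides of the rectangle, and find
\[
|v_{j,\eta}(z)|\le ce^L\big(e^{-2(j-z)/\epsilon}+e^{-L^2/c}(j-z)^{-1}\big).
\]
As $j\ge\epsilon L$, this gives $\|1_{z<0}v_{j,\eta}\|=o(1)$. Hence, for large $L$, each $\mathsf Bv_{j,\eta}$ is within $2\epsilon$ of $1_{[j,j+1]}e^{i\eta z}$, and these latter functions are orthonormal.

Let $\mathsf X:\ell^2(\mathcal J)\to L^2(\mathbb R)$ map the standard basis to the $v_{j,\eta}$. Then $\|\mathsf X\|\le\frac14e^L$ for large $L$. The operator $\mathsf{BX}$ is an isometry plus an operator whose squared Hilbert-Schmidt norm is at most $4\epsilon^2|\mathcal J|$. The latter has at most $16\epsilon^2|\mathcal J|$ singular values above $\frac12$. So on a subspace of dimension at least $(1-16\epsilon^2)|\mathcal J|$ we have
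\[
\|\mathsf{BX}a\|\ge\tfrac12\|a\|\ge2e^{-L}\|\mathsf Xa\| .
\]
In particular $\mathsf X$ is injective on this subspace, and the min-max principle gives $\mathcal N(L;\mathsf B)\ge(1-16\epsilon^2)|\mathcal J|$. Letting $L\to\infty$ and then $\epsilon\to0$ completes the proof. \qed

\end{document}
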